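\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[colorlinks=true]{hyperref}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}
\setlist[enumerate]{label={\rm(\roman*)}}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}\newcommand{\PP}{\mathbb P}\newcommand{\bbA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cV}{\mathcal V}
\newcommand{\fP}{\mathfrak P}\newcommand{\sA}{\mathsf A}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bxi}{\boldsymbol\xi}
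\newcommand{\tN}{\widetilde N}
\newcommand{\GL}{\mathbf{GL}}\newcommand{\SL}{\mathbf{SL}}\newcommand{\PGL}{\mathbf{PGL}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\norm}{norm}\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Cor}{Cor}\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{The Norm Functor over Ramified Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Gille, Neher and Ruether showed that the norm along an \'etale cover of degree $d$ takes vector bundles of rank $r$ to vector bundles of rank $r^d$, and Azumaya algebras of degree $r$ to Azumaya algebras of degree $r^d$ representing the corestriction. We extend these statements, for a canonical modification of the norm and over any base scheme, to covers whose fibers have embedding dimension at most two. The bound two is optimal. In embedding dimension three, no modification of the norm has these properties once $d\geq4$. Moreover, for one such cover of $\bbA^6_\CC$, the norm of a matrix algebra admits no homomorphism to an Azumaya algebra of any degree.

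\tableofcontents

\section*{Introduction}
{\renewcommand{\thesubsection}{\Alph{subsection}}

By a \emph{cover of degree $d$} we mean a finite locally free morphism $f\colon T\to S$ of constant degree $d\geq1$. The norm of functions along a cover induces a corestriction map
\[
\cores\colon H^2_{\text{\'et}}(T,\GG_m)\to H^2_{\text{\'et}}(S,\GG_m).
\]
For separable field extensions Riehm \cite{Ri} realized this map by an operation on algebras, and Knus and Ojanguren \cite{KO} did so for \'etale extensions of rings. Ferrand \cite{Fe} defined a norm of modules along every cover of affine schemes. Gille, Neher and Ruether globalized it to a functor $N_{T/S}$ on quasi-coherent modules which respects base change \cite[Theorem A]{GNR}.

The last three parts of their theorem require $f$ to be \'etale. They say that $N_{T/S}$ turns vector bundles of rank $r$ into vector bundles of rank $r^d$, and likewise for Azumaya algebras. The same hypothesis is needed for the comparison with $\cores$ in \cite[Proposition C]{GNR}. It cannot simply be dropped. Ferrand already observed that the norm of a projective module need not be projective, and the norm of an Azumaya algebra of degree at least $2$ along a ramified cover is never Azumaya (Proposition \ref{never}). We therefore ask how far the \'etale norm can be extended, by any construction, without losing these properties.

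The answer is governed by the following invariant. We say that $f$ has \emph{corank at most $c$} if $\Omega_{T/S}$ is locally generated by $c$ elements. Equivalently, the local rings of the geometric fibers have embedding dimension at most $c$. Corank $0$ means \'etale. We call $f$ \emph{curvilinear} if it has corank at most $1$, and \emph{planar} if it has corank at most $2$. Covers of degree at most $3$ are planar. So are covers between smooth surfaces, however wild their ramification. Throughout, vector bundles have finite constant rank.

\begin{thm}\label{A}
For every planar cover $f\colon T\to S$ of degree $d$, with $S$ an arbitrary scheme, there is a functor $\tN_{T/S}$ from vector bundles on $T$ to vector bundles on $S$, and a natural transformation $\kappa\colon N_{T/S}\to\tN_{T/S}$, with the following properties.
\begin{enumerate}
\item\label{Ai} $\tN$ and $\kappa$ are compatible with arbitrary base change.
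\item\label{Aii} If $\cE$ has rank $r$, then $\tN_{T/S}(\cE)$ has rank $r^d$.
\item\label{Aiii} $\tN_{T/S}(a\varphi)=\norm(a)\tN_{T/S}(\varphi)$ for all $a\in\cO(T)$ and all morphisms $\varphi$.
\item\label{Aiv} $\kappa$ is an isomorphism if $f$ is curvilinear, in particular if $f$ is \'etale.
\end{enumerate}
Properties \ref{Ai} and \ref{Aiv} determine $(\tN,\kappa)$ up to unique isomorphism.
\end{thm}

This is proved in Section \ref{bundles}. In Section \ref{azumaya} we deduce the version for algebras.

\begin{thm}\label{B}
Let $f\colon T\to S$ be a planar cover of degree $d$. To every Azumaya algebra $\cA$ of degree $r$ on $T$ one can attach, compatibly with isomorphisms and base change, an Azumaya algebra $\Cor_{T/S}(\cA)$ of degree $r^d$ on $S$ and an algebra homomorphism $N_{T/S}(\cA)\to\Cor_{T/S}(\cA)$. This homomorphism is an isomorphism if $f$ is \'etale. In all cases,
\[
[\Cor_{T/S}(\cA)]=\cores[\cA]\in H^2_{\text{\rm\'et}}(S,\GG_m).
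\]
\end{thm}

One would like to have both theorems for all covers. In Section \ref{three} we show that this is impossible, and that allowing larger ranks does not help.

\begin{thm}\label{C}
\leavevmode
\begin{enumerate}
\item\label{Ci} Let $d\geq4$ and $r\geq2$. Consider the stack over $\CC$ of pairs $(T\to S,\cE)$, where $T\to S$ is a cover of degree $d$ and corank at most $3$, and $\cE$ is a vector bundle of rank $r$ on $T$. No morphism from this stack to the stack of Azumaya algebras of degree $r^d$ restricts on \'etale covers to $\cE\mapsto N_{T/S}(\End\cE)$.
\item\label{Cii} There is a cover $f\colon T=\bbA^6_\CC\to S=\bbA^6_\CC$ of corank $3$ and degree $d=729$ such that, for $r\geq d$, no nonzero vector bundle on $S$ is a module over $N_{T/S}(\Mat_r(\cO_T))$. In particular, this algebra has no homomorphism to any Azumaya algebra.
\end{enumerate}
\end{thm}

By \ref{Ci}, neither the \'etale norm of vector bundles nor that of Azumaya algebras extends to corank $3$. Thus an extension to \emph{all} covers of degree $d$ exists if and only if $d\leq3$. By \ref{Cii} and Lemma \ref{action}, any family of functors on vector bundles which satisfies \ref{A}\ref{Ai} and \ref{A}\ref{Aiii} for the base changes of that cover sends every $\cO_T^r$ to zero.

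Two limitations should be noted. Theorem \ref{C} is proved only in characteristic zero. Also, we do not decide whether, for an arbitrary cover of an arbitrary scheme, $\cores[\cA]$ contains some Azumaya algebra unrelated to $N_{T/S}(\cA)$.

The proofs draw on earlier work as follows. Theorem \ref{A} reduces to the local freeness of one sheaf on the Hilbert scheme of points in the plane over $\ZZ$. Over $\CC$, this follows from Haiman's theorem on the Procesi bundle \cite{Ha} by taking invariants; see \cite[Lemma 7.3]{MZ}. That argument is unavailable in characteristic $p\leq d$, and we give a direct proof over $\ZZ$. It uses a graded ring which, over $\CC$, has been studied through affine Springer fibers by Kivinen \cite{Ki} and by Gorsky, Kivinen and Oblomkov \cite{GKO}. Related bases and leading terms appear in \cite{Ca,Tu}. Our basis is an algebraic version of the pavings of \cite{GKM}, built along straight lines as in \cite{We}, and our degeneration is modeled on that of Coulomb branches \cite{BFN}.

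Theorem \ref{C}\ref{Cii} uses the Galois closure of Bhargava and Satriano \cite{BS}. It also uses the fact, exploited by Moishezon and Teicher \cite{MT}, that Galois closures of general projections can have positive signature. It shows in effect that a certain cone has no maximal Cohen--Macaulay module. A domain with that property was constructed in \cite{OA}, and we claim no novelty for the existence of such domains.

Section \ref{prelim} fixes notation. The commutative algebra behind Theorem \ref{A} is placed in Appendices \ref{leading} and \ref{CM}.
}

\section{Preliminaries}\label{prelim}

\subsection{Ferrand's Norm}\label{ferrand}
For a cover $\Spec A\to\Spec R$ of degree $d$ and an $A$--module $E$, one has
\[
N_{A/R}(E)=\Gamma^d_R(E)\otimes_{\Gamma^d_R(A)}R,
\]
where $\Gamma^d_R(A)\to R$ is induced by $\norm$. The functor $\Gamma^d$ commutes with base change and preserves surjections. On projective modules it is the functor of symmetric tensors.

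Besides \cite[Theorem A]{GNR}, we use three facts from \cite[\S3]{GNR}. The image of the universal normic law generates $N_{T/S}(\cE)$ locally for the flat topology. The norm along a disjoint union of covers is the tensor product of the norms. Finally, $N_{T/S}(\End\cE)\to\End N_{T/S}(\cE)$ is an isomorphism for a vector bundle $\cE$ on an \'etale cover. Algebras, their homomorphisms and their modules are unital, and Azumaya algebras have positive degree.

\subsection{The Hilbert Scheme}
Since $d=1$ is trivial, assume $d\geq2$. Let $W$ be the symmetric group on $d$ letters, permuting $\bx=(x_1,\dots,x_d)$ and $\by=(y_1,\dots,y_d)$ simultaneously. Put $y_{ij}=y_i-y_j$ and $\Delta=\prod_{i<j}y_{ij}$.

Let $H$ be the Hilbert scheme of $d$ points in $\bbA^2_\ZZ$, with universal cover $Z\to H$. By Fogarty \cite[\S2]{Fo}, $H$ is smooth over $\ZZ$ with geometrically irreducible fibers. Its function field is therefore $K=\QQ(\bx,\by)^W$.

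For a set $D$ of $d$ monomials in $x,y$, let $H_D\subset H$ be the open subscheme where $D$ is a basis of $\cO_Z$. Let $\Delta_D\in\ZZ[\bx,\by]$ be the determinant of the values of $D$ at the points $(x_i,y_i)$. Write $H_y=H_{\{1,y,\dots,y^{d-1}\}}$, and define $H_x$ likewise. Let $\sA^0=\ZZ[\bx,\by]^W$, let $\sA^m$ be spanned by the products of $m$ of the $\Delta_D$, and set $\sA=\bigoplus_m\sA^mt^m$. The next lemma is standard; compare \cite[\S3]{Ha}.

\begin{lem}\label{hilb}
\leavevmode
\begin{enumerate}
\item $H=\Proj\sA$, and the norm map $\Gamma^d(\ZZ[x,y])=\sA^0\to\cO(H)$ is the inclusion.
\item $\cO(H_y)=\ZZ[\by]^W[c_0,\dots,c_{d-1}]$, where $x_i=\sum_lc_ly_i^l$.
\item $H_x\cup H_y$ contains every point of $H$ of codimension at most $1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): The claim on the norm can be checked over $\QQ(\bx,\by)$, where $Z$ splits. The $H_D$ form an affine cover of $H$. The ring $\cO(H_D)$ is generated by the coefficients expressing monomials in the basis $D$. By Cramer's rule these are $0$ or $\pm\Delta_{D'}/\Delta_D$. Conversely, each $\Delta_{D'}/\Delta_D$ is a determinant of such coefficients. Hence $\cO(H_D)$ is the degree zero part of $\sA[(\Delta_Dt)^{-1}]$.

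(ii): A point of $H_y$ is given by a monic polynomial in $y$ of degree $d$ and an expression $x=\sum c_ly^l$.

(iii): The generic points of the fibers of $H\to\Spec\ZZ$ lie in $H_y$, so we may work in characteristic zero. In the \'etale locus, the complement of $H_x\cup H_y$ is given by $\Delta=\prod(x_i-x_j)=0$ and has codimension $2$. The non-\'etale locus has a single component of codimension $1$ \cite[\S3.3]{Ha}, whose general point lies in $H_y$.
\end{proof}

Let $\fP_r$ be the stack over $\ZZ$ of pairs $(f\colon T\to S,\cE)$, with $f$ a planar cover of degree $d$ and $\cE$ a vector bundle of rank $r$ on $T$.

\begin{lem}\label{atlas}
The morphism $H\to\fP_r$ defined by $(Z,\cO_Z^r)$ is representable, smooth and surjective. The image of $H_y$ is the curvilinear locus.
\end{lem}
\begin{proof}
The fiber over $(f,\cE)$ parametrizes a pair of algebra generators of $f_*\cO_T$ together with a basis of $\cE$. This is an open subscheme of the total space of $(f_*\cO_T)^2\oplus(f_*\cE)^r$. Over an algebraically closed field $\cE$ is free. Moreover, a finite scheme embeds in $\bbA^c$, for $c\geq1$, exactly when its local rings have embedding dimension at most $c$. Now take $c=2$ and $c=1$.
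\end{proof}

\section{The Norm of Vector Bundles}\label{bundles}

Fix $r\geq1$ and adjoin variables $\xi_i$ with $\xi_i^r=x_i$. Let $I_{ij}$ denote the ideal generated by $x_i-x_j$ and $y_{ij}$. Define
\[
M_m=\Big\{F\in\bigcap_{i<j}I_{ij}^m\,\ZZ[\bxi,\by]\ \Big|\ wF=\sgn(w)^mF\text{ for all }w\in W\Big\}.
\]
Then $M=\bigoplus_{m\geq0}M_mt^m$ is a graded domain containing $\sA$. The appendices prove the following.

\begin{thm}\label{ring}
The ring $M$ is Cohen--Macaulay and is a finite $\sA$--module.
\end{thm}

\begin{prop}\label{free}
The sheaf $\cN=N_{Z/H}(\cO_Z^r)$ is free over $H_y$, and its double dual $\cN^{\vee\vee}$ is a vector bundle of rank $r^d$ on $H$.
\end{prop}
\begin{proof}
Let $\cM$ be the sheaf on $H=\Proj\sA$ associated with $M$. By Theorem \ref{ring}, $\cM(H_D)=\bigcup_m\Delta_D^{-m}M_m$ is a Cohen--Macaulay domain which is a finite extension of the regular ring $\cO(H_D)$. Hence $\cM$ is a vector bundle. Its generic fiber is $M_0\otimes_{\sA^0}K=\QQ(\bxi,\by)^W$, of dimension $r^d$ over $K$.

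Write $\ZZ[\xi,y]=\ZZ[x,y]\otimes V$, where $V$ has basis $1,\xi,\dots,\xi^{r-1}$, and identify $\cO_Z^r$ with $\cO_Z\otimes V$. Since $M_0=\Gamma^d(\ZZ[\xi,y])$, we get a surjection $M_0\otimes_{\sA^0}\cO_H\to\cN$. The cover $Z\to H$ is generically \'etale, so $\cN$ has generic rank $r^d$ and the kernel is torsion. The natural map $M_0\otimes_{\sA^0}\cO_H\to\cM$ therefore induces a generically bijective map $\iota\colon\cN\to\cM$.

Over $H_y$ the algebra $\cO_Z$ is generated by $y$. So there $\cN$ is a quotient of
\[
(\ZZ[\by]\otimes V^{\otimes d})^W\otimes_{\ZZ[\by]^W}\cO_{H_y}.
\]
The first factor is a sum of rings of invariants of Young subgroups, and is free of rank $r^d$ over $\ZZ[\by]^W$. Comparing generic ranks, we see that $\cN|_{H_y}$ is free and that $\iota$ is injective over $H_y$.

For surjectivity, take $F\in M_m\subset\ZZ[\bx,\by]\otimes V^{\otimes d}$ and substitute $x_i=\sum c_ly_i^l$. Then $x_i-x_j$ becomes divisible by $y_{ij}$, so $F$ becomes divisible by $\Delta^m$. Hence
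\[
\Delta^{-m}F\in\ZZ[c_0,\dots,c_{d-1}]\otimes(\ZZ[\by]\otimes V^{\otimes d})^W\subset\cO(H_y)\cdot M_0.
\]
Thus $\iota$ is an isomorphism over $H_y$. The definition of $M_m$ as a submodule of $\ZZ[\bx,\by]\otimes V^{\otimes d}$ is symmetric in $\bx$ and $\by$, so the same holds over $H_x$. By Lemma \ref{hilb}(iii), $\iota$ is an isomorphism in codimension $1$, whence $\cN^{\vee\vee}\cong\cM$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
We set $\tN(0)=0$ and assume $r\geq1$. Ferrand's norm respects base change, so it defines a coherent sheaf $\cN_r$ on $\fP_r$. This stack is algebraic and smooth over $\ZZ$ by Lemma \ref{atlas}. Duals of coherent sheaves commute with flat pullback. Hence Proposition \ref{free} shows that $\cN_r^{\vee\vee}$ is a vector bundle of rank $r^d$, and that $\cN_r\to\cN_r^{\vee\vee}$ is an isomorphism over the curvilinear locus.

Given $(T\to S,\cE)$, define $\kappa\colon N_{T/S}(\cE)\to\tN_{T/S}(\cE)$ to be the pullback of $\cN_r\to\cN_r^{\vee\vee}$ along the classifying morphism $S\to\fP_r$. Note that the double dual is formed before pulling back.

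To treat morphisms, consider the stack of planar covers equipped with a linear map $\varphi\colon\cE_1\to\cE_2$ between bundles of ranks $r_1$ and $r_2$. As in Lemma \ref{atlas}, it has a smooth atlas given by the vector bundle over $H$ of $r_2\times r_1$ matrices with entries in $\cO_Z$. So it is smooth over both $\fP_{r_i}$, and on it $\tN(\cE_i)=N(\cE_i)^{\vee\vee}$. We put $\tN(\varphi)=N(\varphi)^{\vee\vee}$ there, and define $\tN(\varphi)$ in general by pullback.

The same smoothness holds for the stack of composable pairs and for the stack of pairs $(a,\varphi)$. On these, functoriality and \ref{Aiii} are the double duals of the corresponding identities for $N$. They follow in general by pullback. This proves \ref{Ai}--\ref{Aiv}.

Any other solution gives a vector bundle on $\fP_r$ which is identified with $\cN_r^{\vee\vee}$ over the curvilinear locus. The complement of that locus has codimension at least $2$, so the identification extends uniquely. It is natural in $\varphi$, because it is so on a dense open substack of the stack of linear maps. \qed

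\section{Azumaya Algebras and the Brauer Group}\label{azumaya}

We first explain why $N_{T/S}(\cA)$ has to be modified even for curvilinear covers.

\begin{prop}\label{never}
Let $T\to S$ be a cover and $\cA$ an Azumaya algebra of degree $r\geq2$ on $T$. If $N_{T/S}(\cA)$ is Azumaya, then $T\to S$ is \'etale.
\end{prop}
\begin{proof}
We may assume $S=\Spec k$ with $k$ algebraically closed. A tensor factor of a simple algebra is simple, so we may also assume that $T=\Spec A$ is local, of length $d$. The norm of $A$ is then the $d$-th power of the residue map. Hence $N_{A/k}(\Mat_r(A))$ surjects onto the Schur algebra $\Gamma^d(\Mat_r(k))$. The simple modules of the latter correspond to the partitions of $d$ with at most $r$ parts \cite{Gr}. There can be only one, so $d=1$.
\end{proof}

\begin{lem}\label{action}
Let $\Psi$ be a family of functors on vector bundles, defined for all base changes of a cover $T\to S$, which satisfies {\rm\ref{A}\ref{Ai}} and {\rm\ref{A}\ref{Aiii}}. Then $\varphi\mapsto\Psi(\varphi)$ induces an algebra homomorphism $N_{T/S}(\End\cE)\to\End\Psi(\cE)$.
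\end{lem}
\begin{proof}
The two properties say that $\varphi\mapsto\Psi(\varphi)$ is a normic polynomial law, so it induces a linear map. By functoriality, this map is unital and is multiplicative on the image of the universal law. That image generates the source locally.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Put $\cV=\tN_{T/S}(\cO_T^r)$. Theorem \ref{A} gives a commutative diagram of sheaves on the big \'etale site of $S$:
\[
\begin{tikzcd}[column sep=small]
1\ar[r]&f_*\GG_m\ar[r]\ar[d,"\norm"]&f_*\GL_r\ar[r]\ar[d,"\tN"]&f_*\PGL_r\ar[r]\ar[d]&1\\
1\ar[r]&\GG_m\ar[r]&\GL(\cV)\ar[r]&\PGL(\cV)\ar[r]&1.
\end{tikzcd}
\]
A finite algebra over a strictly henselian local ring is a product of strictly henselian local rings. This has three consequences. The upper row is exact. The sheaf $\mathcal P=f_*\mathrm{Isom}(\Mat_r(\cO_T),\cA)$ is a torsor under $f_*\PGL_r$. Finally, $H^2(S,f_*\GG_m)=H^2(T,\GG_m)$.

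Define $\Cor_{T/S}(\cA)$ as the twist of $\End\cV$ by $\mathcal P$. It is Azumaya of degree $r^d$, and its formation respects base change. The homomorphism $N_{T/S}(\Mat_r(\cO_T))\to\End\cV$ of Lemma \ref{action} is equivariant for $f_*\PGL_r$. It therefore twists to a homomorphism $N_{T/S}(\cA)\to\Cor_{T/S}(\cA)$. For \'etale $f$ this is an isomorphism, by \ref{A}\ref{Aiv} and \ref{ferrand}.

The upper boundary map sends $\mathcal P$ to $[\cA]$. The lower one sends the image of $\mathcal P$ to $[\Cor_{T/S}(\cA)]$. The left vertical arrow induces $\cores$, by definition \cite[\S3.8]{CTS}. The formula follows. \qed

\section{Covers of Corank Three}\label{three}

In this section we work over $\CC$.

\subsection{Proof of Theorem \ref{C}\ref{Ci}}
Let $S=\Spec\CC[t]$ and $A=\CC[t]\cdot1+t\,\CC[t]^4\subset\CC[t]^4$. The fiber of $A$ at $t=1$ is $\CC^4$. The fiber at $t=0$ is $\CC\oplus U$, where $U^2=0$ and $U$ is the standard three-dimensional representation of $\mathbb S_4$. Put $T=\Spec(A\times\CC[t]^{d-4})$ and $\cE=\cO_T^r$. The alternating group $\mathfrak A_4$ acts on this pair. So does $\mathbf G=\SL_r^{d-3}$, with one factor for each connected component of $T$, and the two actions commute.

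Suppose the morphism exists. It yields an Azumaya algebra $\cB$ on $S$ with an action of $\mathfrak A_4\times\mathbf G$. The invariants $\cB^{\mathbf G}$ form a direct summand whose formation commutes with base change. On each closed fiber, the action of the simply connected group $\mathbf G$ comes from a linear representation. Its commutant is semisimple, so $\cB^{\mathbf G}$ is a separable $\CC[t]$--algebra. Its center is finite \'etale over $\bbA^1_\CC$, hence split. Thus $\cB^{\mathbf G}$ is a product of Azumaya algebras.

At $t=1$ we have $\cB_1=\End((\CC^r)^{\otimes d})$, with $\mathfrak A_4$ permuting four of the factors \cite[Theorem B]{GNR}. By Schur--Weyl duality, $\cB_1^{\mathbf G}$ is the product of the endomorphism algebras of the Specht modules for the partitions of $4$ with at most $r$ parts. Exactly one of these modules has dimension $2$, namely the one for $(2,2)$. Let $\cB'$ be the corresponding factor of $\cB^{\mathbf G}$. A $3$--cycle is not scalar on this Specht module, so $\mathfrak A_4$ acts nontrivially on $\cB'_1$. Characters are constant in families, so it also acts nontrivially on $\cB'_0$.

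But $\SL(U)$ acts on the fiber of $(T,\cE)$ at $t=0$, commutes with $\mathbf G$, and contains $\mathfrak A_4$. The action of $\mathfrak A_4$ on $\cB'_0$ therefore extends to a homomorphism $\SL_3\to\PGL_2$. Every such homomorphism is trivial, a contradiction. \qed

\medskip
For part \ref{Cii} we need a numerical obstruction. For a smooth projective surface $Y$, write
\[
\sigma(Y)=K_Y^2-8\chi(\cO_Y)=\tfrac13\big(K_Y^2-2c_2(Y)\big)
\]
for its signature. The next lemma combines Beauville's use of Bogomolov's inequality for Ulrich bundles \cite{Be} with the elementary modifications of Chen and Sun \cite{CS}.

\begin{lem}\label{bog}
Let $\pi\colon Y\to\PP^2$ be finite of degree $n$, with $Y$ a smooth connected surface, and let $q\colon\bbA^3\setminus0\to\PP^2$ be the projection. Suppose that some nonzero vector bundle $\cF$ on $\bbA^3$ restricts on $\bbA^3\setminus0$ to a $q^*\pi_*\cO_Y$--module. Then $\sigma(Y)\leq2n$.
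\end{lem}
\begin{proof}
Let $\widetilde S$ be the blow-up of $\bbA^3$ at $0$, with exceptional plane $P$. Put $\widetilde Y=\widetilde S\times_{\PP^2}Y$. This smooth threefold contains $Y$ as the preimage of $P$, with conormal class $h=\pi^*\cO(1)$. The bundle $\cF$ defines a vector bundle on $\widetilde Y\setminus Y$, say of rank $m$. Let $\cL$ be a reflexive extension of it to $\widetilde Y$. Then $\cL|_Y$ is torsion-free. We normalize slopes on $Y$ as $c_1\cdot h/(n\rk)$, so that twisting by $h$ adds $1$.

\emph{Step 1: We may assume that the Harder--Narasimhan slopes $\mu_1>\dots>\mu_k$ of $\cL|_Y$ satisfy $\mu_1-\mu_k\leq1$.}
Suppose $\mu_1-\mu_k>1$. Let $\cM_1$ be the first step of the filtration, and put $\cL'=\ker(\cL\to\cL|_Y/\cM_1)$. This is another reflexive extension, and there is an exact sequence
\[
0\to(\cL|_Y/\cM_1)(h)\to\cL'|_Y\to\cM_1\to0.
\]
So the slopes of $\cL'|_Y$ lie between $\mu_k+1$ and $\max(\mu_1,\mu_2+1)$, and their spread has strictly decreased. All slopes lie in $\frac1{n\,m!}\ZZ$, so this process ends.

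\emph{Step 2: The sheaf $\cE=\pi_*(\cL|_Y)$ on $P$ satisfies $2nm\ch_2(\cE)\geq c_1(\cE)^2$.}
Let $\cV$ be the pushforward of $\cL$ to $\widetilde S$, and let $\cV_0$ be the pullback of $\cF$. They agree away from $P$. We have $\cV|_P=\cE$, while $\cV_0|_P$ is trivial. The images $F_i$ of $\cV_0\cap\cV(iP)$ form a finite increasing filtration of $\cV_0|_P$, with quotients
\[
Q_i=\frac{\cV_0\cap\cV(iP)}{\cV_0(-P)\cap\cV(iP)+\cV_0\cap\cV((i-1)P)}.
\]
In the same way, the images of $\cV\cap\cV_0(-iP)$ filter $\cE$, with quotients $Q_i(-iP)=Q_i(i)$. Since $\sum\ch(Q_i)=nm$, we obtain $c_1(\cE)=\sum i\rk Q_i$ and
\[
\ch_2(\cE)=\sum i\deg Q_i+\tfrac12\sum i^2\rk Q_i=-\sum\deg F_i+\tfrac12\sum i^2\rk Q_i.
\]
Subsheaves of a trivial bundle have degree at most $0$. The claim now follows from the Cauchy--Schwarz inequality.

\emph{Step 3.} Let $\cM_j$ be the Harder--Narasimhan quotients of $\cL|_Y$, of ranks $m_j$, and put $s_j=\mu_j-K_Y\cdot h/2n$. Riemann--Roch, Bogomolov's inequality \cite[Theorem 3.4.1]{HL} and the Hodge index theorem give
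\[
\frac{\chi(\cM_j(th))}{nm_j}=\frac{(t+s_j)^2}2-\frac{\sigma(Y)}{8n}-\epsilon_j,\qquad\epsilon_j\geq0.
\]
On $P$, Riemann--Roch and Step 2 give, for some $s$,
\[
\frac{\chi(\cE(t))}{nm}=\frac{(t+s)^2}2-\frac18+\epsilon,\qquad\epsilon\geq0.
\]
The second polynomial is the average of the first ones with weights $m_j/m$. Hence $s$ is the mean of the $s_j$, and $\sigma(Y)/8n\leq\frac18+\frac12\operatorname{Var}(s_j)$. By Step 1 the variance is at most $\frac14$.
\end{proof}

\subsection{The Cover}\label{example}
Let $X\subset\PP^5$ be a smooth complete intersection of three forms $f_1,f_2,f_3$ of degree $9$. Let $X\to\PP^2$ be the projection given by general linear forms $u_0,u_1,u_2$. It has degree $d=729$. The map
\[
f=(u_0,u_1,u_2,f_1,f_2,f_3)\colon\bbA^6\to\bbA^6
\]
is a cover of degree $d$ and corank $3$. Its restriction to $(\bbA^3\setminus0)\times0$ is the pullback of $X\to\PP^2$ along $q$.

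Recall that the Galois closure of an $R$--algebra $A$ of rank $d$ is
\[
G(A/R)=A^{\otimes d}\otimes_{\Gamma^d(A)}R.
\]
It commutes with base change. For monogenic $A$ it is the splitting algebra of the defining polynomial. For $A=\prod A_i$ it is a product of copies of $\bigotimes G(A_i/R)$. See \cite[Theorems 1, 3 and 6]{BS}. Let $\pi\colon Y\to\PP^2$ be the Galois closure of $X\to\PP^2$, and put $n=d!$.

\begin{lem}\label{signature}
The scheme $Y$ is a smooth connected surface, $\pi$ has degree $n$, and $\sigma(Y)=973\,n$.
\end{lem}
\begin{proof}
We use the main theorem of \cite{CF} on general projections. The ramification curve is smooth and irreducible, say of genus $g$, and is the normalization of the branch curve $B$. The only singularities of $B$ are nodes, each below two simple ramification points, and cusps, each below one point of local degree $3$. Let $b$, $\delta$ and $c$ be the degree and the numbers of nodes and cusps of $B$.

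Near any point of $\PP^2$ there are analytic coordinates $a_1,a_2$ in which the nontrivial sheets of $X$, if any, have one of three forms:
\[
z^2=a_1;\qquad z^2=a_1\ \text{ and }\ z'^2=a_2;\qquad z^3+a_1z+a_2=0.
\]
The corresponding products of splitting algebras are smooth, so $Y$ is smooth. Over a smooth point, a node and a cusp of $B$ it has $n/2$, $n/4$ and $n/6$ points respectively. The monodromy group is transitive and generated by transpositions, so it equals $W$ and $Y$ is connected.

The Euler characteristic of $B$ is $2-2g-\delta$. The Hurwitz formula and a count of Euler characteristics give
\[
\frac{K_Y^2}n=\Big(\frac b2-3\Big)^2,\qquad
\frac{c_2(Y)}n=2+g+\frac\delta4-\frac c3,\qquad
c_2(X)=3d+2g-2-c.
\]
Eliminating $\delta=\frac12b(b-3)-(g-1)-c$, we find
\[
\frac{\sigma(Y)}n=1+\frac7{18}c-\frac14(3b+2g-2).
\]
On $X$, the canonical class and the ramification curve are $21$ and $24$ times the hyperplane class, and $c_2(X)=339d$. Thus $b=24d$, $2g-2=1080d$ and $c=744d$. Hence $\sigma(Y)/n=1+\frac43d=973$.
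\end{proof}

\subsection{Proof of Theorem \ref{C}\ref{Cii}}
Take $f$ as in \ref{example} and suppose such a module exists. Restrict to $\Spec R=\bbA^3\times0$, with preimage $\Spec A$. We obtain a nonzero $N_{A/R}(\Mat_r(A))$--module $E$ which is finite projective over $R$.

Let $e_{ii}$ be the diagonal matrix units. The map
\[
A^{\otimes d}\to\Gamma^d(\Mat_r(A)),\qquad
a_1\otimes\dots\otimes a_d\mapsto\sum_{w\in W}w(a_1e_{11}\otimes\dots\otimes a_de_{dd}),
\]
is multiplicative and $\Gamma^d(A)$--linear. It sends $1$ to an idempotent $\varepsilon$. Thus the direct summand $\varepsilon E$ is a module over $G(A/R)$.

The constant matrices make $E$ a polynomial representation of $\GL_r$ of degree $d$, and $\varepsilon E$ is its weight space of weight $(1^d,0^{r-d})$. This weight occurs in every irreducible polynomial representation of degree $d$, so $\varepsilon E\neq0$. Lemma \ref{bog} gives $\sigma(Y)\leq2n$, which contradicts Lemma \ref{signature}.

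Finally, an Azumaya algebra receiving a homomorphism from $N_{T/S}(\Mat_r(\cO_T))$ would itself be such a module. \qed

\appendix

\section{Leading Terms}\label{leading}

We view elements of $\ZZ[\bxi,\by]$ as sums of monomials $x^\alpha$, $\alpha\in\frac1r\NN^d$, with coefficients in $\ZZ[\by]$. Put $\alpha_{ij}=\alpha_i-\alpha_j$, and let $W_\alpha$ be the stabilizer of $\alpha$. Call $\alpha$ \emph{dominant} if $\alpha_1\geq\dots\geq\alpha_d$. For dominant $\alpha$ and $i<j$, set
\[
h_{ij}(\alpha,m)=\max(0,m-\lfloor\alpha_{ij}\rfloor),\qquad
\eta_{\alpha,m}=\prod_{i<j}y_{ij}^{h_{ij}(\alpha,m)}.
\]

\begin{prop}\label{basis}
\leavevmode
\begin{enumerate}
\item\label{upper} If $c\,x^\alpha$ is the lexicographically leading term of a nonzero $F\in M_m$, then $\alpha$ is dominant and $c\in\eta_{\alpha,m}\ZZ[\by]^{W_\alpha}$.
\item\label{lower} Let $\alpha$ be dominant and $g\in\ZZ[\by]^{W_\alpha}$. Then there is an $F\in M_m$ whose exponents lie in the convex hull $\Conv(W\alpha)$ and whose coefficient of $x^\alpha$ is $\eta_{\alpha,m}g$.
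\end{enumerate}
\end{prop}
\begin{proof}[Proof of \ref{upper}]
The set of exponents of $F$ is $W$--stable, so $\alpha$ is dominant. Fix $i<j$ and put $z=x_j/x_i$. A monomial $x^\alpha z^l$ can occur in $F$ only if $0\leq l\leq\alpha_{ij}$, since otherwise it or its transpose would exceed $x^\alpha$. The sum of these terms is therefore
\[
x^\alpha\sum_{0\leq l\leq\alpha_{ij}}u_l(1-z)^l,\qquad u_l\in\ZZ[\by].
\]
After inverting $\bxi$, the ideal $I_{ij}=(1-z,y_{ij})$ is homogeneous for the grading by monomials modulo powers of $z$. So this sum lies in $I_{ij}^m$, and $y_{ij}^{m-l}$ divides $u_l$ for $l\leq m$. Hence $y_{ij}^{h_{ij}(\alpha,m)}$ divides $c=\sum u_l$. Finally, $W_\alpha$ acts on both $c$ and $\eta_{\alpha,m}$ through $\sgn^m$.
\end{proof}

\subsection{Pole Conditions}
For \ref{lower} we use conditions which interpolate between consecutive powers of $I_{ij}$. Fix $i\neq j$ and let $s$ be the transposition of $i$ and $j$. Inside $L=\ZZ[\by,\Delta^{-1}][\bx^{\pm1}]$, put
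\[
O_{ij}=\ZZ[\by][(\Delta/y_{ij})^{-1}],\qquad
J^l=y_{ij}^{-l}I_{ij}^l\,O_{ij}[\bx^{\pm1}]\quad(l\geq0).
\]
For $n\in\ZZ$, the involution $s_n(\Phi)=(x_j/x_i)^ns(\Phi)$ preserves each $J^l$. For integers $p,q$ with $p+q\geq-1$, define
\[
C_{ij}(p,q)=\begin{cases}
J^l&\text{if }p+q=2l-1,\\
\{\Phi\in J^l\mid\Phi-s_{(p-q)/2}\Phi\in y_{ij}J^l\}&\text{if }p+q=2l-2.
\end{cases}
\]
Note that $C_{ij}(p,q)=C_{ji}(q,p)$.

\begin{lem}\label{poles}
Each $C_{ij}(p,q)$ is an $O_{ij}$--module, and the following hold.
\begin{enumerate}
\item $C_{ij}(p,q)\subset C_{ij}(p',q')$ if $p'+q'>p+q$.
\item $y_{ij}C_{ij}(p,q)\subset C_{ij}(p',q')$ if $p'+q'\geq p+q-1$.
\item If $p-q=2n$, then $\Phi\mapsto(\Phi-s_n\Phi)/y_{ij}$ preserves $C_{ij}(p,q)$.
\end{enumerate}
\end{lem}
\begin{proof}
The module property holds because $g-sg\in y_{ij}O_{ij}$ for $g\in O_{ij}$. Since $s_n$ acts on $I_{ij}^{l-1}/I_{ij}^l$ by $(-1)^{l-1}$, we have $(1-s_n)J^{l-1}\subset y_{ij}J^l$. Thus $J^{l-1}\subset C_{ij}(p,q)\subset J^l$ when $p+q=2l-2$. This gives (i). Together with $y_{ij}J^l\subset J^{l-1}$ it gives (ii). In (iii), the image lies in $J^l$ and is fixed by $s_n$.
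\end{proof}

\subsection{Proof of Proposition \ref{basis}\ref{lower}}
For $m=0$ take $F=\sum_{w\in W/W_\alpha}w(gx^\alpha)$. Let $m\geq1$ and choose an irrational $\mu$ with $m-\frac1r<\mu<m$. For $0<\tau\leq1$, put
\[
C_{ij}(\tau)=C_{ij}\big(\lfloor\tau(\mu+\alpha_{ij})\rfloor,\lfloor\tau(\mu-\alpha_{ij})\rfloor\big),\qquad
C(\tau)=\bigcap_{i<j}C_{ij}(\tau).
\]
Let $W(\tau)$ be the group of those $w\in W$ with $w(\tau\alpha)-\tau\alpha\in\ZZ^d$. It contains $W_\alpha$, and it acts on $L$ by
\[
w*\Phi=x^{-\tau\alpha}w(x^{\tau\alpha}\Phi).
\]
If $\tau\alpha_{ij}=n\in\ZZ$, the transposition of $i$ and $j$ acts as $s_n$.

Let $w\in W(\tau)$ send $(i,j)$ to $(i',j')$, and put $k=\tau\alpha_{i'j'}-\tau\alpha_{ij}\in\ZZ$. Then $w*$ carries the involution $s_n$ of $(i,j)$ to the involution $s_{n+k}$ of $(i',j')$. It therefore maps $C_{ij}(p,q)$ onto $C_{i'j'}(p+k,q-k)$. Hence $C(\tau)$ is stable under $W(\tau)$.

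We let $\tau$ increase from $0$ to $1$ while maintaining a $W_\alpha$--invariant element $\Phi\in C(\tau)$. We start with $\Phi=g$ and modify it at finitely many times, of two kinds.

\emph{(a) Times when some $\tau(\mu\pm\alpha_{ij})$ is an integer.}
These times are irrational, and they are the only times when $C(\tau)$ changes. For $i<j$, one of the two floors decreases exactly when $\tau(\alpha_{ij}-\mu)\in\ZZ_{>0}$, and then it decreases by one. Multiply $\Phi$ by the product of the $y_{ij}$ over these pairs. This product is $W_\alpha$--invariant. By Lemma \ref{poles}(i) and (ii), the result satisfies the conditions in force just after $\tau$.

\emph{(b) Times when some $\tau\alpha_{ij}$ is a positive integer, and $\tau=1$.}
These times are rational. Let $\delta_\tau$ be the product of the $y_{ij}$ with $\tau\alpha_{ij}\in\ZZ_{>0}$. Replace $\Phi$ by the $W(\tau)$--invariant element
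\[
\Phi'=\sum_{w\in W(\tau)/W_\alpha}w*(\Phi/\delta_\tau).
\]
We check that $\Phi'\in C_{ij}(\tau)$. If $\tau\alpha_{ij}\notin\ZZ$, then every $w\delta_\tau$ is a unit of $O_{ij}$, so every term lies in $C_{ij}(\tau)$. Suppose $\tau\alpha_{ij}=n\in\ZZ$, so that the two floors differ by $2n$. If the coset of $w$ is fixed by the transposition of $i$ and $j$, then $w\delta_\tau$ is again a unit. Otherwise $w\delta_\tau$ is $y_{ij}$ times a unit. The terms of this last type pair off into sums $(\Theta-s_n\Theta)/y_{ij}$ with $\Theta\in C_{ij}(\tau)$, and Lemma \ref{poles}(iii) applies.

Next we follow the exponents. We claim that every exponent $b$ of $\Phi$ satisfies
\[
\alpha+b/\tau\in\Conv(W\alpha).
\]
This holds at the start and is preserved by (a) and (b). If it holds at $\tau$, and $\tau'>\tau$ and $b\neq0$, then $\alpha+b/\tau'$ lies strictly between $\alpha$ and $\alpha+b/\tau$. So the claim persists, and $\alpha+b/\tau'$ is not an extreme point of $\Conv(W\alpha)$.

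Consequently, just before each step (b), the only exponent with $\alpha+b/\tau\in W\alpha$ is $b=0$. Step (b) therefore divides the coefficient of $x^0$ by $\delta_\tau$. In total, this coefficient is divided by $y_{ij}$ exactly $\lfloor\alpha_{ij}\rfloor$ times. By the choice of $\mu$, it is multiplied by $y_{ij}$ exactly $\max(0,\lfloor\alpha_{ij}\rfloor-m)$ times. Its final value is thus $g\,\eta_{\alpha,m}/\Delta^m$.

At the end, $x^\alpha\Phi$ is invariant under $W(1)$. Put
\[
F=\Delta^m\sum_{w\in W/W(1)}w(x^\alpha\Phi).
\]
The summands have exponents in distinct classes modulo $\ZZ^d$. Hence $F$ has the required exponents and the required coefficient of $x^\alpha$, and it transforms by $\sgn^m$.

Since $\mu<m$, we have $C_{ij}(1)\subset J^m$. Thus $F\in I_{ij}^mO_{ij}[\bxi^{\pm1}]$ for all pairs. In particular its coefficients have no poles, and $F\in\ZZ[\bxi,\by]$. The ring $\ZZ[\bxi,\by]$ is free over $\ZZ[\bx,\by]$, where $I_{ij}^m$ is primary. So the $x_l$ and $\Delta/y_{ij}$ are non-zero-divisors modulo $I_{ij}^m$, and $F\in M_m$. \qed

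\section{A Toric Degeneration}\label{CM}

We now prove Theorem \ref{ring}.

\subsection{The Associated Graded Ring}
Filter $M$ by the largest value of $\ell(\beta)=r\sum_i(d+1-i)\beta_i$ on the exponents $\beta$ of an element. A dominant $\alpha$ is the lexicographically largest point of $\Conv(W\alpha)$, and also the only point where $\ell$ is maximal.

In Proposition \ref{basis}\ref{lower}, let $\alpha$ vary and let $g$ run through a homogeneous $\ZZ$--basis of $\ZZ[\by]^{W_\alpha}$. By \ref{basis}\ref{upper} and lexicographic induction, the resulting elements form a basis of $M_m$. Their initial forms are linearly independent. Therefore
\[
B:=\gr M=\bigoplus_{u=(\alpha,m)}\ZZ[\by]^{W_\alpha}e_u,\qquad e_u=\eta_{\alpha,m}x^\alpha t^m,
\]
where $\alpha$ is dominant. The multiplication is
\begin{equation}\label{mult}
e_ue_v=e_{u+v}\prod_{i<j}y_{ij}^{h_{ij}(u)+h_{ij}(v)-h_{ij}(u+v)}.
\end{equation}

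Let $\Lambda=\ZZ[\by]^W$. The Schubert polynomials $\mathfrak S_w$, $w\in W$, form a $\Lambda$--basis of $\ZZ[\by]$. The divided difference $\partial_i$ sends $\mathfrak S_w$ to $\mathfrak S_{w(i\ i+1)}$ if $i$ is a descent of $w$, and to $0$ otherwise \cite{Ma}. Hence $\ZZ[\by]^{W_\alpha}$ has as a $\Lambda$--basis those $\mathfrak S_w$ for which
\begin{equation}\label{des}
\alpha_i>\alpha_{i+1}\quad\text{for every descent $i$ of $w$.}
\end{equation}
In particular, $B$ is free over $\Lambda$. Put $\bar B=B/\Lambda_+B$, where $\Lambda_+$ is the ideal of positive degree.

\subsection{The Monoid}
In the lattice $\Xi=\frac1r\ZZ^d\times\ZZ\times\ZZ^{\binom d2}$, with coordinates $(\alpha,m,h)$, consider the cone $\mathcal C$ defined by
\[
\alpha_i-\alpha_{i+1}\geq0,\quad\alpha_d\geq0,\quad m\geq0,\quad h_{ij}\geq0,\quad h_{ij}+\alpha_{ij}-m\geq0.
\]
Let $\Sigma=\mathcal C\cap\Xi$, and let $\Sigma_w\subset\Sigma$ be the ideal defined by \eqref{des}. Let $Y_{ij}\in\ZZ[\Sigma]$ correspond to the unit vector in the coordinate $h_{ij}$.

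For given $u=(\alpha,m)$, the smallest admissible value of $h_{ij}$ is $h_{ij}(u)$. So $\ZZ[\Sigma_w]$ is free over the polynomial ring in the $Y_{ij}$, with one basis element for each $u$ satisfying \eqref{des}. Write $T_w$ for its quotient by the $Y_{ij}$.

Let $\mathfrak a_n\subset\bar B$ be spanned by the $ge_u$ with $g$ homogeneous of degree at least $n$. These ideals form a finite multiplicative filtration. By \eqref{mult}, $\bar B/\mathfrak a_1\cong T_{\mathrm{id}}$ as rings, and
\begin{equation}\label{layers}
\mathfrak a_n/\mathfrak a_{n+1}\cong\bigoplus_{\deg\mathfrak S_w=n}T_w
\end{equation}
as modules over this ring. Indeed, on both sides, multiplication by the basis element of $v$ sends that of $u$ to that of $u+v$ if all exponents in \eqref{mult} vanish, and to $0$ otherwise.

\subsection{Finiteness}
By Gordan's lemma, the submonoid of $\Sigma$ on which $\alpha$ is integral is finitely generated, and $\ZZ[\Sigma]$ is finite over its monoid ring. By \eqref{layers} and the graded Nakayama lemma, $B$ is finite over a $\Lambda$--algebra generated by finitely many $e_{(a,m)}$ with $a\in\NN^d$. In particular, $B$ and $M$ are finitely generated rings.

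To see that $M$ is finite over $\sA$, it suffices to show that these $e_{(a,m)}$ are initial forms of elements of $\sA$. For $m\leq1$ this is Proposition \ref{basis}\ref{lower} with $r=1$, since in that case $M_m=\sA^m$.

For $m\geq2$, put $a^{(l)}_i=\lfloor(a_i+l)/m\rfloor$ for $0\leq l<m$. These dominant vectors have sum $a$. For $i<j$, each difference $a^{(l)}_{ij}$ is the floor or the ceiling of $a_{ij}/m$. So exactly $h_{ij}(a,m)$ of these differences vanish. Thus $e_{(a,m)}=\prod_le_{(a^{(l)},1)}$, as required.

\subsection{The Cohen--Macaulay Property}
Let $k=\mathbb F_p$ and fix $w\in W$. Choose a rational vector $v$ on which $\alpha_i-\alpha_{i+1}$ is negative for the descents $i$ of $w$, while all other forms defining $\mathcal C$ are nonnegative. To do so, choose $(\alpha,m)$ first and then take $h$ large. Scale $v$ so that all these values have absolute value less than $1/r$. Then
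\[
\Sigma_w+v=\mathcal C\cap(\Xi+v).
\]
If $v\in\frac1N\Xi$, this exhibits $k[\Sigma_w]$ as a direct summand of the $k[\Sigma]$--module $k[\mathcal C\cap\frac1N\Xi]$. The latter is a finite extension of $k[\Sigma]$. It is a normal affine monoid ring, hence Cohen--Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BH}. So $k[\Sigma_w]$ is a maximal Cohen--Macaulay module.

The $Y_{ij}$ form a regular sequence on it. Hence every $T_w\otimes k$ is Cohen--Macaulay of dimension $d+1$, and by \eqref{layers} so is $\bar B\otimes k$. Since $B$ is free over the polynomial ring $\Lambda$, the positively graded ring $B\otimes k$ is Cohen--Macaulay as well.

Finally, let $\mathcal R=\bigoplus_{n\geq0}M_{\ell\leq n}\,\theta^n$ be the Rees ring of the filtration. It is free over $\ZZ[\theta]$ and positively graded by total degree in $\bxi,\by,t,\theta$. Moreover $\mathcal R/\theta=B$ and $\mathcal R/(\theta-1)=M$. Thus $\mathcal R\otimes k$ is Cohen--Macaulay, and therefore so is $M\otimes k$.

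This holds for every prime $p$. Each maximal ideal of the finitely generated ring $M$ contains a prime $p$, which is a non-zero-divisor. Hence $M$ is Cohen--Macaulay. \qed

\end{document}
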